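\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{indentfirst}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{Rem}{Remark}

\begin{document}

\title{On linear codes of even minimum distance with fewer check symbols than BCH codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $q$ be an odd prime power and let $d\geq 4$ be an even integer with $q\nmid d-2$. For large $m$, the extended BCH code of length $q^m$ and designed distance $d$ has $Bm+1$ check symbols, where $B=\lceil (d-2)(q-1)/q\rceil$. In this paper, for every even $m$, explicit linear codes of the same length and of minimum distance at least $d$ are constructed with at most $(B-\frac12)m+1$ check symbols. The construction rests on a quadratic form attached to a codeword, whose determinant forces one syndrome of every word of weight $d-1$ under consideration to be a square. As a consequence, the question of Dumer whether the asymptotic redundancy of BCH codes can be lowered at larger distances is answered affirmatively over every field of odd order, for infinitely many distances. To our knowledge, no improvement was known for $d\geq\max\{q+2,7\}$, even among nonlinear codes. In particular, this gives the first improvement for ternary codes beyond distance six.
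\end{abstract}

\section{Introduction}\label{Sec1}

Let $q$ be a power of a prime $p$ and let $\F_q$ be the field of order $q$. The {\em redundancy} of a code $\cC\subseteq\F_q^N$ is $N-\log_q|\cC|$; for a linear code it is the number of check symbols. Write $A_q(N,d)$ for the largest size of a $q$-ary code of length $N$ and minimum distance at least $d$. When $q$ and $d$ are fixed, the least possible redundancy has order $\log N$, and it is a classical problem to find the {\em redundancy coefficient}
$$
c(q,d)=\liminf_{N\to\infty}\frac{N-\log_q A_q(N,d)}{\log_q N}.
$$
We denote by $c_L(q,d)$ the same quantity for linear codes. The Hamming bound and the extended BCH codes give
\begin{equation}\label{EqBCH}
\Big\lfloor\frac{d-1}{2}\Big\rfloor\leq c(q,d)\leq c_L(q,d)\leq B(q,d),
\end{equation}
where
$$
B(q,d)=\Big\lceil\frac{(d-2)(q-1)}{q}\Big\rceil=d-2-\Big\lfloor\frac{d-2}{q}\Big\rfloor .
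$$
The two ends of (\ref{EqBCH}) agree for $q=2$. For $q\geq 3$ the gap between them grows linearly with $d$.

Codes with a smaller coefficient than $B(q,d)$ were first found for $d=4,5,6$; a survey is given in \cite[Section II]{YD}. For instance, Dumer \cite{Dumer} obtained $c_L(q,5)\leq 7/3$, $c_L(q,6)\leq 3$ and $c_L(3,6)\leq 5/2$, and he asked whether the BCH bound can be improved at larger distances (Open Problem 2 of \cite{Dumer}, as recorded in \cite{YD}). Yekhanin and Dumer \cite{YD} proved $c(q,d)\leq d-3+1/(d-2)$, which answers the question for $q\geq d-1$. In October 2026, Yekhanin \cite{Yekhanin} used nonlinear codes to obtain $c(q,d)\leq d-3$ for $d\geq4$, so that the best general bound became
\begin{equation}\label{EqBest}
c(q,d)\leq\min\{d-3,\ B(q,d)\}.
\end{equation}
However, $B(q,d)\leq d-3$ as soon as $d\geq q+2$. Over a given field, these results therefore improve on BCH codes at only finitely many distances. For $d\geq\max\{q+2,7\}$ we know of no earlier bound below $B(q,d)$.

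Our attention to squares and non-squares was prompted by the study of cyclic codes by Li, Li, Helleseth and Ding \cite{LLHD}. They split the multiplicative group of a field into squares and non-squares and thereby reduce weight distributions to quadratic forms. These forms are controlled by the quadratic characters of their determinants, and some combinations of signs turn out never to occur. A similar restriction holds for the words of low weight in a BCH code. Each such word carries a quadratic form, and the character of its determinant shows that the first unchecked syndrome is never a non-square. That syndrome therefore need not be forced to vanish. It is enough to confine it to a subspace whose nonzero elements are non-squares.

In this paper, for every odd prime power $q$ and every even $d\geq 4$ with $q\nmid d-2$, we will prove
\begin{equation}\label{EqMain}
c(q,d)\leq c_L(q,d)\leq B(q,d)-\frac12 .
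\end{equation}
For $d\geq q+3$ this is smaller than (\ref{EqBest}) by $1/2$, and the only such pair for which it was known is $(q,d)=(3,6)$. For example, the bounds $c(3,10)\leq 6$ and $c(5,8)\leq 5$ are lowered to $11/2$ and $9/2$. Thus, over each field of odd order, BCH codes fail to be asymptotically optimal at infinitely many distances. We also show that our construction cannot save essentially more.

The rest of the paper is arranged as follows. Section \ref{Sec2} fixes notation and collects three lemmas. Section \ref{Sec3} determines the quadratic character of the first unchecked syndrome. Section \ref{Sec4} presents the codes and their parameters, and Section \ref{Sec5} derives the bounds on the redundancy coefficients. Section \ref{Sec6} treats the limits of the construction. Section \ref{Sec7} closes with a summary.

\section{Preliminaries}\label{Sec2}

Unless otherwise stated, $q$ is from now on a power of an odd prime $p$, $m\geq2$ is even, and
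$$
n=q^m,\qquad r=q^{m/2}.
$$
Thus $\F_q\subseteq\F_r\subset\F_n$. Let $\eta$ be the quadratic character of $\F_n^*$, which equals $1$ on squares and $-1$ on non-squares.

The coordinates of a word $\bu=(u_x)_{x\in\F_n}$ over $\F_q$ are indexed by $\F_n$. Its {\em syndromes} are
$$
S_i(\bu)=\sum_{x\in\F_n}u_xx^i,\qquad i\geq 0,
$$
with the convention $0^0=1$. Each $S_i$ is $\F_q$-linear, $S_0$ takes values in $\F_q$, and
\begin{equation}\label{EqFrob}
S_{qi}(\bu)=S_i(\bu)^q .
\end{equation}
The extended BCH code of designed distance $\delta\geq2$ is
$$
\cB_\delta=\{\bu\,|\,S_0(\bu)=S_1(\bu)=\cdots=S_{\delta-2}(\bu)=0\}.
$$
Put $I_\delta=\{i\,|\,1\leq i\leq\delta-2,\ q\nmid i\}$, so that $|I_\delta|=B(q,\delta)$. By (\ref{EqFrob}), the code $\cB_\delta$ is already defined by the vanishing of $S_0$ and of the $S_i$ with $i\in I_\delta$. Its redundancy is hence at most $B(q,\delta)m+1$.

The following three facts are standard. The first is a form of the dimension formula for BCH codes of small designed distance (see \cite{AKS}), and a proof is included in the Appendix.

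\begin{lem}\label{LemOnto}
If $2\leq\delta\leq r+1$, then the map $\bu\mapsto\big(S_0(\bu),(S_i(\bu))_{i\in I_\delta}\big)$ is onto $\F_q\times\F_n^{B(q,\delta)}$.
\end{lem}

\begin{lem}\label{LemSq}
Every element of $\F_r^*$ is a square in $\F_n$. Consequently, if $\lambda$ is a non-square of $\F_n$, then all nonzero elements of $\lambda\F_r$ are non-squares.
\end{lem}

\noindent\textbf{Proof.}
For $a\in\F_r^*$ we have $a^{(n-1)/2}=(a^{r-1})^{(r+1)/2}=1$. \hfill$\blacksquare$

\begin{lem}\cite[Theorem 5.32]{LN}\label{LemGauss}
Let $\psi$ be a nontrivial additive character of $\F_n$, let $b\in\F_n^*$ and let $e\geq1$. Then
$$
\Big|\sum_{a\in\F_n}\psi(ba^e)\Big|\leq(\gcd(e,n-1)-1)\sqrt n .
$$
\end{lem}

\section{The quadratic character of the first unchecked syndrome}\label{Sec3}

Let $\bu$ be a word of weight $w\geq1$ with support $\{x_1,\cdots,x_w\}$. On the space of polynomials $f(X)=\sum_{i=0}^{w-1}f_iX^i$ over $\F_n$, consider the quadratic form
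$$
Q_{\bu}(f)=\sum_{l=1}^{w}u_{x_l}f(x_l)^2=\sum_{i,j=0}^{w-1}S_{i+j}(\bu)f_if_j .
$$
It is diagonal in the coordinates $f(x_l)$. In the coordinates $f_i$ it has the Hankel matrix
$$
H_{\bu}=\big(S_{i+j}(\bu)\big)_{0\leq i,j\leq w-1}.
$$
Comparing the two descriptions gives an identity that is familiar from the decoding of BCH codes \cite{GZ}.

\begin{lem}\label{LemDet}
With the above notation,
$$
\det H_{\bu}=\prod_{l=1}^{w}u_{x_l}\cdot\prod_{1\leq k<l\leq w}(x_l-x_k)^2 .
$$
In particular, $\det H_{\bu}$ is a nonzero square of $\F_n$.
\end{lem}

\noindent\textbf{Proof.}
Let $M$ be the Vandermonde matrix with entry $x_l^i$ in row $i$ and column $l$, and let $D=\mathrm{diag}(u_{x_1},\cdots,u_{x_w})$. Then $H_{\bu}=MDM^{T}$, and the formula follows. The $x_l$ are distinct, and each $u_{x_l}\in\F_q^*$ is a square in $\F_n$ by Lemma \ref{LemSq}. \hfill$\blacksquare$

\smallskip

The next proposition is the key to the construction.

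\begin{prop}\label{PropKey}
Let $\delta\geq 2$ and let $\bu$ be a nonzero codeword of $\cB_\delta$ of weight $w$. Then
\begin{enumerate}
\item[(i)] $w\geq\delta$;
\item[(ii)] if $w=\delta$ and $\delta$ is odd, then $S_{\delta-1}(\bu)$ is a nonzero square of $\F_n$.
\end{enumerate}
\end{prop}

\noindent\textbf{Proof.}
(i) This is the BCH bound. If $w\leq\delta-1$, then the first row $(S_0(\bu),\cdots,S_{w-1}(\bu))$ of $H_{\bu}$ is zero, which contradicts Lemma \ref{LemDet}.

(ii) Let $w=\delta$. The entries of $H_{\bu}$ with $i+j\leq\delta-2$ vanish, and those with $i+j=\delta-1$ all equal $S_{\delta-1}(\bu)$. Reversing the order of the rows gives a triangular matrix, whence
$$
\det H_{\bu}=(-1)^{\delta(\delta-1)/2}S_{\delta-1}(\bu)^{\delta}.
$$
By Lemma \ref{LemDet} the left side is a nonzero square, and $\eta(-1)=1$ by Lemma \ref{LemSq}. Therefore $S_{\delta-1}(\bu)\neq0$ and
$$
\eta\big(S_{\delta-1}(\bu)\big)^{\delta}=1 .
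$$
Since $\delta$ is odd, $\eta(S_{\delta-1}(\bu))=1$. \hfill$\blacksquare$

\begin{Rem}\label{RemCredit}
{\rm
Square classes of discriminants have been used before in coding theory. They appear in Berlekamp's use of Stickelberger's theorem \cite{Berlekamp}, and the square classes of the products $\prod_{k\neq l}(x_l-x_k)$ govern the existence of self-dual generalized Reed--Solomon codes \cite{JinXing}. The point here is that Proposition \ref{PropKey} (ii) holds uniformly, whatever the support and the nonzero symbols of $\bu$ may be.
}
\end{Rem}

\section{Codes of even minimum distance and their parameters}\label{Sec4}

For $d\geq4$ and an $\F_q$-subspace $V$ of $\F_n$, define the linear code
\begin{equation}\label{EqCode}
\cC_{(d,V)}=\{\bu\in\cB_{d-1}\,|\,S_{d-2}(\bu)\in V\}.
\end{equation}
It lies between $\cB_d$ and $\cB_{d-1}$, which correspond to $V=\{0\}$ and $V=\F_n$ respectively. Combining Lemmas \ref{LemOnto} and \ref{LemSq} with Proposition \ref{PropKey} gives the main result.

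\begin{thm}\label{Thm1}
Let $q$ be an odd prime power, let $m\geq2$ and $d\geq4$ be even, and let $V=\lambda\F_r$ for a non-square $\lambda$ of $\F_n$.
\begin{enumerate}
\item[(i)] Every nonzero codeword of $\cC_{(d,V)}$ has weight at least $d$.
\item[(ii)] If $q\nmid d-2$, then the redundancy of $\cC_{(d,V)}$ is at most
\begin{equation}\label{EqRed}
\Big(B(q,d)-\frac12\Big)m+1 .
\end{equation}
\item[(iii)] If $q\nmid d-2$ and $d\leq r+1$, then the redundancy equals (\ref{EqRed}), and $|\cC_{(d,V)}|=\sqrt n\,|\cB_d|$.
\end{enumerate}
\end{thm}

\noindent\textbf{Proof.}
(i) Let $\bu$ be a nonzero codeword. Since $\bu\in\cB_{d-1}$, its weight is at least $d-1$ by Proposition \ref{PropKey} (i). Suppose that the weight equals $d-1$, which is odd. By Proposition \ref{PropKey} (ii), $S_{d-2}(\bu)$ is a nonzero square. But $S_{d-2}(\bu)\in\lambda\F_r$, and this subspace contains no nonzero square by Lemma \ref{LemSq}. Hence the weight is at least $d$.

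(ii) As $q\nmid d-2$, the set $I_d$ is the disjoint union of $I_{d-1}$ and $\{d-2\}$. So $B(q,d-1)=B(q,d)-1$, and $\cB_{d-1}$ has redundancy at most $(B(q,d)-1)m+1$. The code $\cC_{(d,V)}$ is the kernel of the $\F_q$-linear map
$$
\cB_{d-1}\to\F_n/V,\qquad \bu\mapsto S_{d-2}(\bu)+V,
$$
and $\F_n/V$ has dimension $m/2$ over $\F_q$. Adding the two contributions gives (\ref{EqRed}).

(iii) The map in Lemma \ref{LemOnto}, taken with $\delta=d$, is onto a space of dimension $B(q,d)m+1$. Its kernel is $\cB_d$. The code $\cC_{(d,V)}$ is the preimage of the subspace in which the coordinate indexed by $d-2$ lies in $V$ and all other coordinates vanish. This subspace has $|V|=\sqrt n$ elements, and both assertions follow. \hfill$\blacksquare$

\smallskip

Some parameters given by Theorem \ref{Thm1} are listed in Table \ref{Tab1}.

\begin{table}
\begin{center}
\caption{\small{Dimensions of $\cB_d$ and of the code in Theorem \ref{Thm1}}}\label{Tab1}
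\begin{tabular}{|c|c|c|c|c|}
\hline $q$ & Length $n$ & $d$ & $\dim\cB_d$ & $\dim\cC_{(d,\lambda\F_r)}$\\ \hline
$3$ & $81$ & $10$ & $56$ & $58$\\ \hline
$3$ & $729$ & $10$ & $692$ & $695$\\ \hline
$3$ & $729$ & $12$ & $686$ & $689$\\ \hline
$5$ & $625$ & $8$ & $604$ & $606$\\ \hline
$5$ & $625$ & $10$ & $596$ & $598$\\ \hline
$7$ & $2401$ & $10$ & $2372$ & $2374$\\ \hline
\end{tabular}
\end{center}
\end{table}

\begin{Rem}\label{RemKnown}
{\rm
For $d=4$, Theorem \ref{Thm1} gives the coefficient $3/2$ of the classical caps obtained from elliptic quadrics. For $(q,d)=(3,6)$ it gives Dumer's coefficient $5/2$ \cite{Dumer}, which is the closest earlier result. The idea of requiring a syndrome only to lie in a subspace is related to the twisted BCH codes of Edel and Bierbrauer \cite{EB}. The subspace $\lambda\F_r$ is the well-known largest independent set of the Paley graph of square order (see \cite{Blokhuis}).
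}
\end{Rem}

\section{Bounds on the redundancy coefficients}\label{Sec5}

In this section the length is arbitrary, while $q$ and $d$ are fixed.

\begin{thm}\label{Thm2}
Let $q$ be an odd prime power and let $d\geq4$ be even with $q\nmid d-2$. For every $N\geq2$ there is a linear code over $\F_q$ of length $N$, with no nonzero codeword of weight less than $d$, whose redundancy is at most
$$
\Big(B(q,d)-\frac12\Big)(\log_qN+2)+1 .
$$
In particular, $c(q,d)\leq c_L(q,d)\leq B(q,d)-\frac12$.
\end{thm}

\noindent\textbf{Proof.}
Let $m$ be the least even integer with $q^m\geq N$. Then $2\leq m<\log_qN+2$. Keep any $N$ columns of a parity-check matrix of the code in Theorem \ref{Thm1}. Any $d-1$ or fewer of these columns are linearly independent, and their rank is at most (\ref{EqRed}). \hfill$\blacksquare$

\smallskip

Since $B(q,d)\leq d-3$ for $d\geq q+2$, we have the following.

\begin{cor}\label{Cor1}
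Let $q$ be an odd prime power and let $d\geq q+3$ be even with $d\not\equiv2\pmod q$. Then
$$
c(q,d)\leq c_L(q,d)\leq\min\{d-3,\ B(q,d)\}-\frac12 .
$$
In particular, for every $k\geq1$,
$$
c_L(3,6k)\leq 4k-\frac32\qquad\text{and}\qquad c_L(3,6k+4)\leq4k+\frac32 .
$$
\end{cor}

\begin{table}
\begin{center}
\caption{\small{Upper bounds on $c(q,d)$}}\label{Tab2}
\begin{tabular}{|c|c|c|c|c|}
\hline $q$ & $d$ & BCH codes & Yekhanin \cite{Yekhanin} & Theorem \ref{Thm2}\\ \hline
$3$ & $10$ & $6$ & $7$ & $11/2$\\ \hline
$3$ & $12$ & $7$ & $9$ & $13/2$\\ \hline
$3$ & $16$ & $10$ & $13$ & $19/2$\\ \hline
$5$ & $8$ & $5$ & $5$ & $9/2$\\ \hline
$5$ & $10$ & $7$ & $7$ & $13/2$\\ \hline
$5$ & $14$ & $10$ & $11$ & $19/2$\\ \hline
$7$ & $10$ & $7$ & $7$ & $13/2$\\ \hline
$9$ & $12$ & $9$ & $9$ & $17/2$\\ \hline
\end{tabular}
\end{center}
\end{table}

The first new cases are compared with the earlier bounds in Table \ref{Tab2}. The bound also passes to smaller alphabets, by an averaging argument of Gevorkyan (see \cite[Section II]{YD}), at the price of linearity. In the next corollary $q$ is any integer at least $2$.

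\begin{cor}\label{Cor2}
Let $q'\geq q$ be an odd prime power and let $d\geq4$ be even with $q'\nmid d-2$. Then $c(q,d)\leq B(q',d)-\frac12$. In particular, if $q\geq4$ is a power of $2$, then there is a distance $d\geq q+2$ with
$$
c(q,d)\leq\min\{d-3,\ B(q,d)\}-\frac12 .
$$
\end{cor}

\noindent\textbf{Proof.}
Identify the alphabet with a set $\Sigma\subseteq\F_{q'}$ of size $q$. Take the code of length $N$ over $\F_{q'}$ from Theorem \ref{Thm2}, and let $\rho$ be its redundancy. One of its $(q')^{\rho}$ cosets contains at least $q^N/(q')^{\rho}$ words of $\Sigma^N$. These words form a code of minimum distance at least $d$ and of redundancy at most
$$
\rho\log_qq'\leq\Big(B(q',d)-\frac12\Big)\log_qN+O(1).
$$
For the second assertion, Bertrand's postulate provides a prime $q'$ with $q<q'<2q-2$. Put $d=q'+3$. Then $d$ is even, $q'\nmid d-2$, and $B(q',d)=B(q,d)=d-3$. \hfill$\blacksquare$

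\smallskip

For instance, $c(16,20)\leq33/2$, whereas (\ref{EqBest}) gives $17$.

\section{Limits of the construction}\label{Sec6}

It is natural to ask whether a larger subspace $V$ can be used in (\ref{EqCode}), and whether $d$ has to be even. This section addresses both questions. For a set $E\subseteq\F_n$, let $\mathbf{1}_E$ be the word equal to $1$ on $E$ and to $0$ elsewhere.

\begin{lem}\label{LemSub}
Let $U$ be an additive subgroup of $\F_n$ of order $t>1$. Then $\mathbf{1}_U\in\cB_t$, and $\mathbf{1}_{a+U}-\mathbf{1}_{U}\in\cB_{2t}$ for every $a\in\F_n$.
\end{lem}

\noindent\textbf{Proof.} This known computation is given in the Appendix.

\smallskip

We first show that no choice of $V$ saves more than $m/2+O(1)$ check symbols.

\begin{prop}\label{PropUpper}
Let $d\geq4$ be even, and suppose that $\cB_{d-1}$ contains a word of weight $d-1$. Put $k=\gcd(d-2,n-1)$. If $\cC_{(d,V)}$ contains no word of weight $d-1$, then
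$$
|V|\leq(k-1)\sqrt n .
$$
In particular, the subspace in Theorem \ref{Thm1} is a largest possible one when $k=2$.
\end{prop}

\noindent\textbf{Proof.}
Let $\bu\in\cB_{d-1}$ have weight $d-1$. Then $s=S_{d-2}(\bu)$ is nonzero by Proposition \ref{PropKey}. For $a\in\F_n^*$, moving the symbol in position $x$ to position $ax$ preserves the weight and multiplies $S_i$ by $a^i$. Hence $sa^{d-2}\notin V$ for all $a\neq0$.

Let $\psi$ be a nontrivial additive character of $\F_n$, and let $V^{\perp}$ consist of the $b\in\F_n$ with $\psi(bv)=1$ for all $v\in V$. Then $|V^\perp|=n/|V|$. Counting the $a\in\F_n$ with $sa^{d-2}\in V$ and applying Lemma \ref{LemGauss}, we get
$$
1=\frac{|V|}{n}\sum_{b\in V^{\perp}}\sum_{a\in\F_n}\psi(bsa^{d-2})
\geq|V|-\Big(1-\frac{|V|}{n}\Big)(k-1)\sqrt n .
$$
Both $d-2$ and $n-1$ are even, so $k\geq2$. Therefore
$$
|V|\Big(1+\frac{k-1}{\sqrt n}\Big)\leq1+(k-1)\sqrt n\leq(k-1)\sqrt n\Big(1+\frac{k-1}{\sqrt n}\Big),
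$$
which is the assertion. \hfill$\blacksquare$

\smallskip

By Lemma \ref{LemSub}, the hypothesis on $\cB_{d-1}$ holds whenever $d-1\leq n$ is a power of $p$. This includes the ternary case $d=10$.

For infinitely many odd distances, the gain of a factor $\sqrt n$ is unavailable to every subcode of $\cB_{d-1}$, linear or not.

\begin{prop}\label{PropOdd}
Let $d=2t+1$, where $t$ is a power of $p$ with $1<t<n$. Every subset $\cC$ of $\cB_{d-1}$ with minimum distance at least $d$ satisfies $|\cC|\leq t\,|\cB_{d-1}|/n$. In particular, $|\cC|\leq t\,|\cB_d|$.
\end{prop}

\noindent\textbf{Proof.}
Take an additive subgroup $U$ of order $t$. As $a$ runs through representatives of $\F_n/U$, the $n/t$ words $\mathbf{1}_{a+U}-\mathbf{1}_U$ lie in $\cB_{d-1}$ by Lemma \ref{LemSub}. Any two of them are at distance $2t=d-1$. The translates of $\cC$ by these words are therefore pairwise disjoint subsets of $\cB_{d-1}$, which proves the first bound. The second follows because $\cB_d$ is the kernel of $S_{d-2}$ on $\cB_{d-1}$ and so has index at most $n$. \hfill$\blacksquare$

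\section{Summary and concluding remarks}\label{Sec7}

The main contribution of this paper is Theorem \ref{Thm1}, which enlarges the extended BCH code of even designed distance $d$ over a field of odd order by a factor $\sqrt n$, provided that $q\nmid d-2$ and $m$ is even and large. Its consequence, Theorem \ref{Thm2}, lowers the redundancy coefficient by $1/2$. This answers Dumer's question for every odd $q$ at infinitely many distances in the range $d>q+1$, which is not reached by \cite{YD} and \cite{Yekhanin}.

The exact values of $c(q,d)$ and $c_L(q,d)$ are not determined here. The method gives no improvement when $d$ is odd or $q\mid d-2$. In even characteristic, where every element is a square, it yields only the nonlinear codes of Corollary \ref{Cor2}. The smallest ternary case left untouched is $d=7$. By Proposition \ref{PropOdd}, a proof of $c(3,7)<4$ cannot come from subcodes of $\cB_6$.

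\section{The Appendix}

\subsection*{Proof of Lemma \ref{LemOnto}:}
Let $i,j\in I_\delta$, so that $1\leq i,j\leq r-1$, and suppose $iq^s\equiv j\pmod{n-1}$ with $0\leq s<m$.

{\em Case I:} $s\leq m/2$. Then $iq^s\leq(r-1)r<n-1$, so $iq^s=j$. As $q\nmid j$, this forces $s=0$ and $i=j$.

{\em Case II:} $s>m/2$. Then $jq^{m-s}\equiv i\pmod{n-1}$ with $0<m-s<m/2$, which is impossible by Case I.

Thus the residues of $iq^s$ modulo $n-1$, for $i\in I_\delta$ and $0\leq s<m$, are distinct and nonzero. Suppose that the map is not onto, and let $\Tr$ be the trace from $\F_n$ to $\F_q$. Then a nonzero $\F_q$-linear functional vanishes on its image. Evaluating this functional on the words of weight one, we find $a_0\in\F_q$ and $a_i\in\F_n$, not all zero, such that
$$
a_0+\sum_{i\in I_\delta}\Tr(a_ix^i)=0\qquad\text{for all }x\in\F_n .
$$
After the exponents $iq^s$ are reduced modulo $n-1$, the left side is a nonzero polynomial of degree at most $n-2$. It cannot have $n$ roots. \hfill$\blacksquare$

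\subsection*{Proof of Lemma \ref{LemSub}:}
The polynomial $L(X)=\prod_{y\in U}(X-y)$ is additive and has degree $t$, and its derivative is a constant $\ell$ \cite[Theorem 3.52]{LN}. Logarithmic differentiation of $L(X-a)=L(X)-L(a)$ gives the identity of formal series in $X^{-1}$
$$
\sum_{i\geq0}S_i(\mathbf{1}_{a+U})X^{-i-1}=\sum_{y\in U}\frac{1}{X-a-y}=\frac{\ell}{L(X)-L(a)} .
$$
For $a=0$ the right side involves only powers $X^{-j}$ with $j\geq t$. Hence $S_i(\mathbf{1}_U)=0$ for $0\leq i\leq t-2$. Moreover,
$$
\frac{\ell}{L(X)-L(a)}-\frac{\ell}{L(X)}=\frac{\ell L(a)}{L(X)\,(L(X)-L(a))}
$$
involves only powers $X^{-j}$ with $j\geq2t$. Hence $S_i(\mathbf{1}_{a+U}-\mathbf{1}_U)=0$ for $0\leq i\leq2t-2$. \hfill$\blacksquare$

\begin{thebibliography}{99}

\bibitem{AKS} S. A. Aly, A. Klappenecker, and P. K. Sarvepalli, ``On quantum and classical BCH codes,'' {\em IEEE Trans. Inf. Theory}, vol. 53, no. 3, pp. 1183--1188, 2007.

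\bibitem{Berlekamp} E. R. Berlekamp, {\em Algebraic Coding Theory}. New York: McGraw-Hill, 1968.

\bibitem{Blokhuis} A. Blokhuis, ``On subsets of $GF(q^2)$ with square differences,'' {\em Indag. Math.}, vol. 46, pp. 369--372, 1984.

\bibitem{Dumer} I. Dumer, ``Nonbinary double-error-correcting codes designed by means of algebraic varieties,'' {\em IEEE Trans. Inf. Theory}, vol. 41, no. 6, pp. 1657--1666, 1995.

\bibitem{EB} Y. Edel and J. Bierbrauer, ``Twisted BCH-codes,'' {\em J. Combin. Des.}, vol. 5, pp. 377--389, 1997.

\bibitem{GZ} D. Gorenstein and N. Zierler, ``A class of error-correcting codes in $p^m$ symbols,'' {\em J. Soc. Indust. Appl. Math.}, vol. 9, pp. 207--214, 1961.

\bibitem{JinXing} L. Jin and C. Xing, ``New MDS self-dual codes from generalized Reed--Solomon codes,'' {\em IEEE Trans. Inf. Theory}, vol. 63, no. 3, pp. 1434--1438, 2017.

\bibitem{LLHD} C. Li, N. Li, T. Helleseth, and C. Ding, ``On the weight distributions of several classes of cyclic codes from APN monomials,'' arXiv preprint, Aug. 2013.

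\bibitem{LN} R. Lidl and H. Niederreiter, {\em Finite Fields}, 2nd ed. Cambridge: Cambridge Univ. Press, 1997.

\bibitem{Yekhanin} S. Yekhanin, ``Nonlinear fixed-distance codes via real lifts of moment configurations,'' arXiv:2610.19960, Oct. 2026.

\bibitem{YD} S. Yekhanin and I. Dumer, ``Long nonbinary codes exceeding the Gilbert--Varshamov bound for any fixed distance,'' {\em IEEE Trans. Inf. Theory}, vol. 50, no. 10, pp. 2357--2362, 2004.

\end{thebibliography}

\end{document}
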